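\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\MV}{\mathsf{V}}
\newcommand{\one}{\mathbf{1}}

\title[Discrete Laplacians in every dimension]{Discrete Laplacians and conformal vector fields in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Izmestiev and Lam identified the conformal factors of discrete conformal vector fields on a triangulated surface of curvature $\kappa=\pm1$ with the $-2\kappa$-eigenfunctions of a discrete Laplacian.
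We extend their theorem to arbitrary geodesic triangulations in every dimension $n$: the conformal factors are the common $-n\kappa$-eigenfunctions of a family of discrete Laplacians, which for $n=2$ consists of their operator alone.
For a regular (weighted Delaunay) triangulation of the sphere or of a closed hyperbolic manifold one Laplacian suffices, and every discrete conformal field is the restriction of a smooth one.
The proof also shows that a convex simplicial polytope stays infinitesimally rigid when its vertices are moved radially to any convex position, although its boundary may become non-convex.
Regularity cannot be dropped on the sphere of any dimension.
Finally, for $n\ge3$ a Delaunay triangulation of a closed hyperbolic manifold is not discretely conformal to any other geodesic triangulation, Delaunay or not.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa\in\{1,-1\}$ and $n\ge2$.
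Equip $\R^{n+1}$ with the inner product
\[
\langle x,y\rangle=\kappa x_0y_0+x_1y_1+\dots+x_ny_n.
\]
The quadric $\langle x,x\rangle=\kappa$, with $x_0>0$ if $\kappa=-1$, is the sphere $\Sph^n$ or the hyperbolic space $\mathbb H^n$.
We write $\sn,\cs,\tn$ for $\sin,\cos,\tan$ if $\kappa=1$ and for $\sinh,\cosh,\tanh$ if $\kappa=-1$.

Let $T$ be a geodesic triangulation, with vertex set $V$, of a connected $n$-manifold $M$ of curvature $\kappa$ without boundary.
(For boundaries see Remark \ref{rem:Boundary}.)
A developing map sends the vertices to points $p_i$ of the quadric, and the vertices of each simplex to linearly independent vectors.
Denote by $\lambda_{ij}$ the length of the edge $ij$ and by $\alpha^k_{ij}$ the angle at $k$ in the triangle $ijk$.
A tangent vector field $\xi$ on $V$ is \emph{discretely conformal} with \emph{conformal factor} $u\in\R^V$ if moving the vertices with velocities $\xi$ gives
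\begin{equation}\label{eqn:Conf}
\Big(\log\sn\frac{\lambda_{ij}}2\Big)^{\boldsymbol\cdot}=\frac{u_i+u_j}2\quad\text{for all edges }ij.
\end{equation}
If $M$ is not simply connected, we call $u$ a conformal factor when its lift to the universal cover is one.
Thus the geometric structure of $M$ is allowed to vary.

For $n=2$, Izmestiev and Lam \cite{IL} introduced spherical and hyperbolic versions of the cotangent Laplacian.
They proved that its $-2\kappa$-eigenfunctions are exactly the conformal factors, and also exactly the radial components of the infinitesimal isometric deformations of the inscribed polyhedral surface \cite[Theorems 1.8--1.11 and 3.1]{IL}.
Related variation formulas are in \cite{BPS,GT}.
In higher dimensions, Glickenstein \cite{Gl} connected conformal variations of piecewise flat $3$-manifolds with the finite volume Laplacian, see also \cite{DG}.
Pinkall and Springborn \cite{PS} proved a discrete Liouville theorem: for $n\ge3$, two discretely conformal triangulated domains in $\R^n$ are M\"obius equivalent, provided that both are locally Delaunay.
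The Delaunay condition enters there through Cauchy's rigidity theorem for convex polytopes.

We extend the theorem of Izmestiev and Lam to all dimensions, and determine the conformal factors in situations where convexity is not available.
For $h\in\R^V$ consider the hyperplanes $\langle x,p_i\rangle=\kappa h_i$.
They carry a polyhedron $P(h)$ dual to $T$, which need not be convex.
Denote by $\vol_\sigma(h)$ the signed volume of its face dual to a simplex $\sigma$; the precise definition is in Section \ref{sec:Weights}.
For the constant function $h=\one$ this polyhedron is circumscribed about the quadric.

\begin{definition}\label{def:Lap}
The \emph{discrete Laplacian} of $T$ associated with $h\in\R^V$ is
\[
(\triangle_hu)_i=\frac1{d_i}\sum_jc_{ij}(u_j-u_i),
\]
where
\[
c_{ij}=\frac1{n-1}\sum_k\vol_{ijk}(h)\,
\frac{\tan\frac12\big(\alpha^i_{jk}+\alpha^j_{ki}-\alpha^k_{ij}\big)}{2\cs^2\frac{\lambda_{ij}}2},
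\qquad
d_i=\frac2n\sum_jc_{ij}\sn^2\frac{\lambda_{ij}}2.
\]
The first sum runs over the triangles containing the edge $ij$.
\end{definition}

Put $\langle u,v\rangle_d=\sum_id_iu_iv_i$.
Equations involving $\triangle_h$ are read after multiplication by $d_i$, so that they make sense also when $d_i=0$.

For $n=2$ the face dual to a triangle is a point, of volume $1$.
Then $\triangle_h$ does not depend on $h$ and is the operator of \cite{IL}.
For $h=\one$ one has $c_{ij}=\vol_{ij}(\one)/\sn\lambda_{ij}$ and $d_i=\vol_i(\one)$.
On a Delaunay triangulation of $\Sph^n$ these are the weights of the Colin de Verdi\`ere matrices of Lov\'asz \cite{Lo} and Izmestiev \cite{Iz}; for recent work on spectra of polytopes see \cite{HI}.

Our model is the following classical statement.

\begin{theorem}\label{thm:Smooth}
Let $(M,g)$ be a simply connected Riemannian $n$-manifold of constant curvature $\kappa$.
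If $\mathcal L_\xi g=2ug$, then $\triangle_gu=-n\kappa u$.
For $n=2$ this equation characterizes the conformal factors $u$.
For $n\ge3$ they are characterized by $\operatorname{Hess}u=-\kappa ug$.
\end{theorem}

In the discrete setting the family $\triangle_h$ takes the place of the Hessian.
Recall that $q\colon V\to\R^{n+1}$ is an \emph{infinitesimal isometric deformation} of a polyhedral hypersurface with vertices $x_i$ if $\langle q_j-q_i,x_j-x_i\rangle=0$ for all edges.
It is \emph{trivial} if it is the restriction of a Killing field of $\R^{n+1}$.
When $x_i$ lies on the ray through $p_i$, the \emph{radial component} of $q$ is the function $i\mapsto\kappa\langle q_i,p_i\rangle$.

\begin{theorem}\label{thm:Main}
Let $T$ be any geodesic triangulation of a simply connected spherical or hyperbolic manifold of dimension $n\ge2$.
The following properties of $u\in\R^V$ are equivalent.
\begin{enumerate}
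\item $\triangle_hu=-n\kappa u$ for every $h\in\R^V$.
\item $u$ is the conformal factor of a discretely conformal vector field.
\item $u$ is the radial component of an infinitesimal isometric deformation of the inscribed polyhedral hypersurface with vertices $p_i$.
\end{enumerate}
\end{theorem}

Call $T$ \emph{regular with weights $h$} if all edges of $P(h)$ have positive signed length.
For $h=\one$ this is the strict Delaunay condition.
The regular triangulations of $\Sph^n$ are the central projections of the convex simplicial polytopes having the origin in the interior.
They include non-inscribable combinatorial types, which are never strictly Delaunay, and their edge weights $c_{ij}$ may be negative.
Nevertheless, for them a single Laplacian characterizes the conformal factors, just as on a surface.
A function on $V$ is called \emph{linear} if it is the restriction of a linear function on $\R^{n+1}$.

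\begin{theorem}\label{thm:Closed}
Let $M$ be $\Sph^n$ or a closed hyperbolic $n$-manifold, $n\ge2$, and let $T$ be regular with weights $h$.
The following properties of $u\in\R^V$ are equivalent.
\begin{enumerate}
\item $\triangle_hu=-n\kappa u$ for this particular $h$.
\item $u$ is a conformal factor.
\item $u$ is linear in the spherical case, and $u=0$ in the hyperbolic case.
\end{enumerate}
\end{theorem}

Consequently the discretely conformal fields are restrictions of M\"obius fields of $\Sph^n$, respectively of Killing fields of $\mathbb H^n$.
For Delaunay triangulations of hyperbolic surfaces this is \cite[Theorem 3.4]{IL}.
For $M=\Sph^n$ and $h=\one$ the equivalence of (1) and (3) is contained in \cite{Lo,Iz}.

The proof in the spherical case applies to any strictly convex hypersurface in place of the sphere.

\begin{theorem}\label{thm:Weak}
Let $K\subset\R^{n+1}$, $n\ge2$, be a convex simplicial polytope with the origin in its interior.
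Move the vertices of $K$ along their open rays to points $x_i$ such that each $x_i$ is a vertex of the convex hull of all of them.
Then the polyhedral hypersurface with vertices $x_i$ and the combinatorics of $\partial K$ has only trivial infinitesimal isometric deformations.
\end{theorem}

If the vertices are not moved, this is the theorem of Dehn for $n=2$ and of Whiteley \cite{Wh} for $n\ge3$.
For non-convex polyhedra with vertices in convex position the closest result is that of Izmestiev and Schlenker \cite{IS}, which concerns $\R^3$ and assumes decomposability and codecomposability instead.

There is also a local Liouville theorem.
The Delaunay condition asks the dual edges to have positive length, but positivity of the dual areas is enough.
For $n=3$ this just means that the edge weights of $\triangle_\one$ are positive.

\begin{theorem}\label{thm:Liouville}
Let $n\ge3$, let $M$ be simply connected, and assume that $\vol_\tau(\one)>0$ for all $(n-2)$-simplices $\tau$.
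Then every conformal factor is linear.
\end{theorem}

In none of the last three theorems can the hypothesis on the triangulation be omitted.

\begin{theorem}\label{thm:Example}
For every $n\ge2$ there is a geodesic triangulation of $\Sph^n$, combinatorially the boundary of a cross-polytope, that has a non-linear conformal factor.
\end{theorem}

The reason why negative edge weights do no harm in Theorem \ref{thm:Closed} is given by the following formulas.
Let $\hat u$ be the extension of $u\in\R^V$ that is linear on the cone over each simplex, and let $\MV$ denote the mixed volume in $\R^{n+1}$.

\begin{theorem}\label{thm:Energy}
If $M$ is closed, then for all $u,h\in\R^V$
\begin{equation}\label{eqn:Energy}
-\langle u,\triangle_hu+n\kappa u\rangle_d=\frac1{n-1}\sum_{ijk}\vol_{ijk}(h)\int_{ijk}\big(|\nabla\hat u|^2-2\kappa\hat u^2\big),
\end{equation}
where the sum runs over all triangles and the gradient is taken within each triangle.
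If $M=\Sph^n$ and $T$ is regular both with weights $u$ and with weights $h$, then
\begin{equation}\label{eqn:Area}
\langle u,\triangle_hu+nu\rangle_d=n(n+1)\,\MV\big(P(u),P(u),P(h),\dots,P(h),B\big),
\end{equation}
where $B$ is the unit ball.
\end{theorem}

For $n=2$, formula \eqref{eqn:Area} is the area formula \cite[Theorem 1.7]{IL}.
Formula \eqref{eqn:Energy} then answers a question from the introduction of \cite{IL}: the quadratic form of the discrete operator $\triangle+2$ is the restriction of the weak form considered in \cite{DF} to the functions $\hat u$.

Finally we pass from infinitesimal to finite conformal changes.
On closed hyperbolic manifolds only one of the two triangulations has to be Delaunay, in contrast to the local situation of \cite{PS}.

\begin{theorem}\label{thm:Finite}
Let $T$ and $T'$ be combinatorially isomorphic geodesic triangulations of closed hyperbolic $n$-manifolds, $n\ge3$, such that
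\[
\sinh\frac{\lambda'_{ij}}2=e^{\frac{u_i+u_j}2}\sinh\frac{\lambda_{ij}}2\quad\text{for all edges }ij
\]
with some $u\in\R^V$.
If $T$ is strictly Delaunay, then $u=0$.
\end{theorem}

Section \ref{sec:General} treats both geometries at once and proves Theorems \ref{thm:Main} and \ref{thm:Liouville} and formula \eqref{eqn:Energy}.
We use the calculus of weights on fans of McMullen \cite{Mc} and Fulton and Sturmfels \cite{FS}, whose relation to rigidity is well known, see \cite{Lee}.
The facts needed are proved directly, so that they hold in Minkowski space as well.
Section \ref{sec:Sph} deals with the sphere.
Its main tool is the Alexandrov--Fenchel inequality; compare \cite{SvH}, where mixed volumes with a polytope are written as energies on the edges of its normal fan.
Section \ref{sec:Hyp} deals with closed hyperbolic manifolds.
The proof of Theorem \ref{thm:Finite} given there rests on an inequality and a degree argument of Winter \cite{Wi}.

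Two questions remain open.
We do not know whether the hyperbolic case of Theorem \ref{thm:Example} can occur for $n\ge3$, that is, whether a non-regular triangulation of a closed hyperbolic manifold can have a non-zero conformal factor.
Nor do we know whether Theorem \ref{thm:Finite} has a spherical analog.
The statement in \cite{IL} about circle patterns uses the rotation by $\pi/2$ of a tangent plane, and we do not extend it.

\section{Discrete Laplacians in arbitrary dimension}\label{sec:General}

\subsection{Geometric meaning of the weights}\label{sec:Weights}
For a simplex $\sigma$ let $L_\sigma$ be the linear span of its vertices.
The inner product is non-degenerate on $L_\sigma$ and positive definite on $L_\sigma^\perp$.
Write $\sigma j$ for a simplex obtained from $\sigma$ by adding a vertex $j$.
Let $\nu_{\sigma,j}$ be the unit vector in $L_{\sigma j}\cap L_\sigma^\perp$ with $\langle\nu_{\sigma,j},p_j\rangle>0$.

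For $u\in\R^V$ define $t_\sigma(u)\in L_\sigma$ by
\[
\langle t_\sigma(u),p_i\rangle=\kappa u_i\quad\text{for all }i\in\sigma,
\]
so that $\hat u(x)=\kappa\langle t_\sigma(u),x\rangle$ on $\sigma$.
The vector $t_\sigma(u)$ is the orthogonal projection of $t_{\sigma j}(u)$ to $L_\sigma$.
Hence
\begin{equation}\label{eqn:Height}
t_{\sigma j}(u)-t_\sigma(u)=u_{\sigma,j}\,\nu_{\sigma,j},\qquad
u_{\sigma,j}:=\frac{\kappa u_j-\langle t_\sigma(u),p_j\rangle}{\langle\nu_{\sigma,j},p_j\rangle}.
\end{equation}
The numbers $u_{\sigma,j}$ depend linearly on $u$ and do not depend on the developing map.
When $\sigma$ is a vertex $i$, the relation $p_j=\cs\lambda_{ij}\,p_i+\sn\lambda_{ij}\,\nu_{i,j}$ gives
\begin{equation}\label{eqn:VertexHeight}
u_{i,j}=\kappa\,\frac{u_j-u_i\cs\lambda_{ij}}{\sn\lambda_{ij}},\qquad\one_{i,j}=\tn\frac{\lambda_{ij}}2.
\end{equation}

An \emph{$m$-weight} is a real function on the unoriented $m$-simplices.
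Let $[T]$ be the $n$-weight identically equal to $1$.
For an $m$-weight $a$ with $m\ge1$ define an $(m-1)$-weight by
\[
(D_ua)(\sigma)=\sum_ju_{\sigma,j}\,a(\sigma j).
\]

\begin{lemma}\label{lem:Commute}
The operators $D_u$ commute with each other, and $D_l[T]=0$ for every linear function $l$.
Every weight $a=D_{u^1}\cdots D_{u^r}[T]$ with $r<n$ satisfies
\begin{equation}\label{eqn:Balanced}
\sum_ja(\sigma j)\,\nu_{\sigma,j}=0.
\end{equation}
\end{lemma}

\begin{proof}
Summing over ordered pairs, one has
\[
(D_uD_va-D_vD_ua)(\sigma)=\sum_{(j,k)}\big(u_{\sigma,j}v_{\sigma j,k}-v_{\sigma,j}u_{\sigma j,k}\big)\,a(\sigma jk).
\]
The bracket is the determinant of the vectors $t_{\sigma jk}(u)-t_\sigma(u)$ and $t_{\sigma jk}(v)-t_\sigma(v)$ in the orthonormal basis $(\nu_{\sigma,j},\nu_{\sigma j,k})$ of the plane $L_{\sigma jk}\cap L_\sigma^\perp$.
This basis is oriented like the projection of the pair $(p_j,p_k)$.
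Therefore the terms $(j,k)$ and $(k,j)$ cancel.

If $l_i=\kappa\langle y,p_i\rangle$, then $l_{\sigma,j}=\langle y,\nu_{\sigma,j}\rangle$.
An $(n-1)$-simplex has exactly two vectors $\nu_{\sigma,j}$, and they are opposite, so $D_l[T]=0$.
By commutativity $D_la=0$ for all $y$, which is \eqref{eqn:Balanced}.
\end{proof}

For a simplex $\sigma$ of codimension $r$ we define
\[
\vol_\sigma(h)=\frac1{r!}\big(D_h^r[T]\big)(\sigma).
\]
To explain this, note that the face of $P(h)$ dual to $\sigma$ lies in the Euclidean space $t_\sigma(h)+L_\sigma^\perp$.
Its vertices are the points $t_S(h)$ for the $n$-simplices $S\supset\sigma$, and its facets have normals $\nu_{\sigma,j}$ and support numbers $h_{\sigma,j}$.
Thus our definition is the recursion obtained by cutting this face into pyramids.

For an $(n-1)$-simplex $F$ with neighbors $Fj$ and $Fk$ one has
\begin{equation}\label{eqn:DualEdge}
t_{Fj}(h)-t_{Fk}(h)=\vol_F(h)\,\nu_{F,j}.
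\end{equation}
Suppose that $T$ is regular with weights $h$, that is, $\vol_F(h)>0$ for all $F$.
The simplices containing $\sigma$ project to a complete fan in $L_\sigma^\perp$.
By \eqref{eqn:DualEdge}, the functions $\langle t_S(h),\cdot\rangle$ form a piecewise linear function on this fan that is strictly convex across each wall.
So the dual face is a simple convex polytope with this normal fan, and $\vol_\sigma(h)>0$ is its volume.

\begin{lemma}\label{lem:Lap}
Let $a$ be the $2$-weight $a(ijk)=\vol_{ijk}(h)$.
Then $(n-1)\,c_{ij}\sn\lambda_{ij}=(D_\one a)(ij)$, and
\begin{equation}\label{eqn:LapD}
d_i\,(\triangle_hu+n\kappa u)_i=\frac\kappa{n-1}(D_\one D_ua)(i)=\frac\kappa{(n-1)!}\big(D_h^{n-2}D_\one D_u[T]\big)(i).
\end{equation}
\end{lemma}

\begin{proof}
We argue as in \cite[Lemma 2.2]{IL}.
For a triangle $ijk$ define $\beta^k\in(-\frac\pi2,\frac\pi2)$ by $\one_{ij,k}=\tn\frac{\lambda_{ij}}2\,\tan\beta^k$, and define $\beta^i,\beta^j$ likewise.
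In the tangent plane of the triangle at $p_i$ one has
\[
t_{ijk}(\one)-p_i=\tn\frac{\lambda_{ij}}2\,\big(\nu_{i,j}+\tan\beta^k\,\nu_{ij,k}\big),
\]
and the same holds with $j$ and $k$ exchanged.
Hence $\beta^j+\beta^k=\alpha^i_{jk}$.
The three equations of this kind give $\beta^k=\frac12(\alpha^i_{jk}+\alpha^j_{ki}-\alpha^k_{ij})$, and the first claim follows.

By \eqref{eqn:VertexHeight} and the identity $1-\cs\lambda=2\kappa\sn^2\frac\lambda2$,
\[
\frac\kappa{n-1}(D_uD_\one a)(i)=\sum_jc_{ij}(u_j-u_i\cs\lambda_{ij})=\sum_jc_{ij}(u_j-u_i)+n\kappa d_iu_i.
\]
Together with Lemma \ref{lem:Commute} this is \eqref{eqn:LapD}.
\end{proof}

\subsection{Infinitesimal isometric deformations}
In view of Theorem \ref{thm:Weak} we allow the vertices to leave the quadric.

\begin{lemma}\label{lem:Flex}
Let $M$ be simply connected, let $g\in\R^V$ be positive, and put $x_i=p_i/g_i$.
A function $u$ is the radial component of an infinitesimal isometric deformation $q$ of the hypersurface with vertices $x_i$ if and only if
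\[
D_gD_u[T]=0.
\]
The deformation $q$ is trivial if and only if $u$ is linear.
\end{lemma}

\begin{proof}
Abbreviate $t_S=t_S(u)$ for $n$-simplices $S$.
Let $q$ be any vector field with radial component $u$, and define a linear map $A_S$ of $\R^{n+1}$ by
\begin{equation}\label{eqn:Killing}
q_i=A_Sx_i+t_S\quad\text{for }i\in S.
\end{equation}
Then $\langle A_Sx_i,x_i\rangle=0$, and so
\[
\langle q_j-q_i,x_j-x_i\rangle=-\langle A_Sx_i,x_j\rangle-\langle A_Sx_j,x_i\rangle.
\]
Thus $q$ is isometric if and only if all $A_S$ are skew-adjoint.

Conversely, let skew-adjoint maps $A_S$ be given.
Formula \eqref{eqn:Killing} defines a vector field, necessarily with radial component $u$, if and only if
\[
(A_{S'}-A_S)\,x_i=-(t_{S'}-t_S)\quad\text{for }i\in F
\]
whenever $S$ and $S'$ share a facet $F$.
Here we use that the $n$-simplices around a vertex are connected through facets.
Put $(y\wedge z)x=\langle z,x\rangle y-\langle y,x\rangle z$.
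A skew-adjoint map is determined by its restriction to the hyperplane $L_F$.
Since $t_{S'}-t_S\perp L_F$ and $\langle t_F(g),x_i\rangle=\kappa$ for $i\in F$, the last condition is equivalent to
\begin{equation}\label{eqn:Jump}
A_{S'}-A_S=\kappa\,t_F(g)\wedge(t_{S'}-t_S).
\end{equation}
As $M$ is simply connected, this system has a solution if and only if its right hand sides add up to zero around every $(n-2)$-simplex $\tau$.

Orient the link of $\tau$, and let $J$ be the corresponding rotation by $\pi/2$ of the Euclidean plane $L_\tau^\perp$.
By \eqref{eqn:DualEdge}, crossing $F=\tau j$ in the positive direction changes $t_S$ by $(D_u[T])(\tau j)\,J\nu_{\tau,j}$.
These changes add up to zero.
So in the sum we may replace $t_F(g)$ by $t_F(g)-t_\tau(g)=g_{\tau,j}\nu_{\tau,j}$, and the sum becomes
\[
\kappa\sum_jg_{\tau,j}\,(D_u[T])(\tau j)\;\nu_{\tau,j}\wedge J\nu_{\tau,j}.
\]
The map $\nu\wedge J\nu$ is non-zero and is the same for all unit vectors $\nu\in L_\tau^\perp$.
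Hence the sum vanishes exactly when $(D_gD_u[T])(\tau)=0$.

If $u$ is linear, then $t_S$ is independent of $S$, and by \eqref{eqn:Jump} so is $A_S$.
Conversely, the radial component of a Killing field $Ax+t$ is the linear function $\kappa\langle t,p_i\rangle$.
\end{proof}

\subsection{Infinitesimal conformal deformations}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
For a tangent field $\xi$ put $q_i=u_ip_i-\xi_i$.
From $\langle p_j-p_i,p_j-p_i\rangle=4\sn^2\frac{\lambda_{ij}}2$ one obtains
\[
\langle q_j-q_i,p_j-p_i\rangle=4\sn^2\frac{\lambda_{ij}}2\left(\frac{u_i+u_j}2-\Big(\log\sn\frac{\lambda_{ij}}2\Big)^{\boldsymbol\cdot}\right).
\]
As in \cite{IL}, this shows that (2) and (3) are equivalent.
By Lemma \ref{lem:Flex} both are equivalent to the vanishing of the $(n-2)$-weight $b=D_\one D_u[T]$.
By \eqref{eqn:LapD}, condition (1) says that $D_h^{n-2}b=0$ for all $h$.
It remains to deduce $b=0$ from this, and we may assume $n\ge3$.

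Polarization gives $D_{h^1}\cdots D_{h^{n-2}}b=0$ for arbitrary $h^1,\dots,h^{n-2}$.
Let $\delta_j$ be the indicator function of a vertex $j$.
For any weight $a$ and any simplex $\sigma j$, formula \eqref{eqn:Height} gives
\[
(D_{\delta_j}a)(\sigma)=\frac{\kappa\,a(\sigma j)}{\langle\nu_{\sigma,j},p_j\rangle}.
\]
Hence, for a simplex $\tau$ with vertices $i,j_1,\dots,j_{n-2}$, the number $(D_{\delta_{j_1}}\cdots D_{\delta_{j_{n-2}}}b)(i)$ is a non-zero multiple of $b(\tau)$.
Therefore $b(\tau)=0$.
\end{proof}

If $u$ is linear, then $q_i=Ap_i+t$ by Lemma \ref{lem:Flex}.
In this case $\xi$ is the restriction of the smooth conformal field $x\mapsto\kappa\langle t,x\rangle x-t-Ax$, which is a Killing field if $u=0$.

\begin{remark}\label{rem:Boundary}
If $M$ has a boundary, one defines weights on the interior simplices only and imposes the eigenvalue equation at the interior vertices.
The proof of Theorem \ref{thm:Main} is unchanged, provided that every interior $(n-2)$-simplex has an interior vertex.
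For $n=2$ this is no restriction.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:Liouville}]
Let $u$ be a conformal factor, and put $b=D_u^2[T]$.
For an $(n-2)$-simplex $\tau$, the number $b(\tau)/2$ is the signed area of the polygon with edge normals $\nu_{\tau,j}$ and support numbers $u_{\tau,j}$.
By Minkowski's inequality for polygons and its equality case \cite[Section 7.2]{Sch}, the area is a quadratic form in the support numbers with exactly one positive eigenvalue, and its kernel consists of the translations.
The vector $(\one_{\tau,j})_j$ has positive square by assumption.
The vector $(u_{\tau,j})_j$ is orthogonal to it, because $D_\one D_u[T]=0$.
Hence $b(\tau)\le0$, with equality only if $t_S(u)$ is the same for all $S\supset\tau$.
It suffices to show that $b=0$.

Suppose not, and let $Z$ be the complex formed by the simplices $\tau$ with $b(\tau)<0$ and their faces.
We claim that for each $r=0,\dots,n-3$ there are an $r$-simplex $\sigma\in Z$ and an affine function $\phi$ on $\R^{n+1}$ such that
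\[
\phi(p_i)=0\ \text{ for }i\in\sigma,\qquad\phi(p_j)>0\ \text{ whenever }\sigma j\in Z.
\]
For $r=0$ take any vertex $i$ of $Z$ and $\phi(x)=\kappa-\langle x,p_i\rangle$.
Given $\sigma$ and $\phi$ with $r<n-3$, choose a generic affine function $\psi$ vanishing at the vertices of $\sigma$.
Let $c$ be the maximum of $\psi(p_j)/\phi(p_j)$ over all $\sigma j\in Z$, and let $j$ attain it.
If $\sigma jk\in Z$, then the ratios for $j$ and $k$ differ, because $\psi$ is generic and the vertices of $\sigma jk$ are affinely independent.
Hence $\sigma j$ and $c\phi-\psi$ satisfy the claim for $r+1$.

Take $r=n-3$.
On $V$ the function $\phi$ is the sum of a constant and a linear function, so Lemma \ref{lem:Commute} gives $D_\phi b=D_uD_\phi D_u[T]=0$.
On the other hand, by \eqref{eqn:Height},
\[
\kappa\,(D_\phi b)(\sigma)=\sum_j\frac{\phi(p_j)\,b(\sigma j)}{\langle\nu_{\sigma,j},p_j\rangle}<0,
\]
a contradiction.
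\end{proof}

\subsection{Dirichlet energy on the 2-skeleton}

\begin{proof}[Proof of Theorem \ref{thm:Energy}, first part]
Put $a(ijk)=\vol_{ijk}(h)$.
On the triangle $ijk$ the function $\hat u$ is the restriction of a linear function, so its Laplace--Beltrami operator there equals $-2\kappa\hat u$.
Along the edge $ij$ the outward conormal is the constant vector $-\nu_{ij,k}$.
The conormal derivative of $\hat u$ is therefore
\[
-\kappa\langle t_{ijk}(u),\nu_{ij,k}\rangle=-\kappa u_{ij,k}.
\]
Moreover $\int_{ij}\hat u=(u_i+u_j)\tn\frac{\lambda_{ij}}2$.
By Green's formula and \eqref{eqn:VertexHeight},
\begin{align*}
\sum_{ijk}a(ijk)\int_{ijk}\big(|\nabla\hat u|^2-2\kappa\hat u^2\big)
&=-\kappa\sum_{ij}(D_ua)(ij)\,(u_i+u_j)\tn\frac{\lambda_{ij}}2\\
&=-\kappa\sum_iu_i\,(D_\one D_ua)(i).
\end{align*}
Now \eqref{eqn:Energy} follows from \eqref{eqn:LapD}.
\end{proof}

\section{Discrete spherical Laplacians}\label{sec:Sph}

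\subsection{Mixed volumes}
Let $T$ be a regular triangulation of $\Sph^n$.
The weights $w$ with which $T$ is regular form an open convex cone in $\R^V$, the \emph{type cone}.
For $w$ in this cone, and by continuity in its closure, $\hat w$ is the support function of the polytope
\[
P(w)=\{x\mid\langle x,p_i\rangle\le w_i\text{ for all }i\},
\]
and $\vol_\sigma(w)$ is the $(n-\dim\sigma)$-dimensional volume of the face of $P(w)$ exposed by a relative interior point of $\sigma$.

We regard the mixed volume as a symmetric multilinear form on differences of support functions.
The formula $\MV(\hat w,\dots,\hat w,G)=\frac1{n+1}\sum_iG(p_i)\vol_i(w)$, see \cite[Section 5.1]{Sch}, gives by polarization
\begin{equation}\label{eqn:Mixed}
\MV(\hat u^1,\dots,\hat u^n,G)=\frac1{(n+1)!}\sum_iG(p_i)\,\big(D_{u^1}\cdots D_{u^n}[T]\big)(i)
\end{equation}
for all $u^1,\dots,u^n\in\R^V$ and every difference $G$ of support functions.
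The right hand side depends only on the values $g_i=G(p_i)$, so $G$ may be replaced by $\hat g$.
Using the symmetry of $\MV$ and then \eqref{eqn:Mixed} once more, we get
\begin{equation}\label{eqn:Swap}
\MV(\hat u,\hat v,\hat h,\dots,\hat h,G)=\frac1{(n+1)!}\sum_iv_i\,\big(D_h^{n-2}D_gD_u[T]\big)(i).
\end{equation}
The point of this identity is that $G$ can be convex even when $\hat g$ is not.

\begin{proof}[Proof of Theorem \ref{thm:Energy}, second part]
Take $G(x)=|x|$ and $v=u$ in \eqref{eqn:Swap}, and apply \eqref{eqn:LapD}.
\end{proof}

\subsection{Rigidity of polyhedra with vertices in convex position}
We need two classical facts.
The first is the Alexandrov--Fenchel inequality \cite[Theorem 7.3.1]{Sch}: for convex bodies $K_1,\dots,K_{n+1}$ in $\R^{n+1}$,
\[
\MV(K_1,K_2,K_3,\dots)^2\ge\MV(K_1,K_1,K_3,\dots)\,\MV(K_2,K_2,K_3,\dots).
\]
The second is that the Hessian of the volume of a simple polytope, as a function of its support numbers, has only the translations in its kernel; see \cite[Section 7.3]{Sch} or \cite{Iz}.
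In our notation, for $h$ in the type cone,
\begin{equation}\label{eqn:Kernel}
D_h^{n-1}D_u[T]=0\quad\Longrightarrow\quad u\text{ is linear}.
\end{equation}

\begin{proposition}\label{prop:Kernel}
Let $T$ be a triangulation of $\Sph^n$ that is regular with weights $h$.
Let $G$ be the gauge function of a strictly convex body with the origin in its interior, and put $g_i=G(p_i)$.
If $D_h^{n-2}D_gD_u[T]=0$, then $u$ is linear.
\end{proposition}

\begin{proof}
Consider the $1$-weight $b=D_h^{n-2}D_u[T]$.
By \eqref{eqn:Kernel} it suffices to show that $b=0$.

The function $G$ is the support function of the polar body, and $G(x+y)<G(x)+G(y)$ for linearly independent $x,y$.
Put
\[
Q(\phi,\psi)=\MV(\phi,\psi,\hat h,\dots,\hat h,G).
\]
By \eqref{eqn:Swap} and the assumption,
\begin{equation}\label{eqn:Null}
Q(\hat u,\hat u)=Q(\hat u,\hat h)=0.
\end{equation}
Also $Q(\hat h,\hat h)>0$, since this is a mixed volume of full-dimensional bodies.

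Fix an edge $ij$, and let $T'$ be the stellar subdivision of $T$ at its midpoint $p_m$.
The triangulation $T'$ is regular: it corresponds to cutting off the face of $P(h)$ dual to $ij$ by a hyperplane orthogonal to $p_m$.
Let $E$ be the space of continuous functions that are linear on the cones of $T'$.
It contains $\hat u$ and $\hat h$, and $\hat h$ lies in the closure of the type cone of $T'$.

Let $\phi\in E$, and let $w$ be in the type cone of $T'$.
Then $\phi+C\hat w$ is convex for large $C$.
The Alexandrov--Fenchel inequality for $\phi+C\hat w$ and $\hat w$ simplifies to $Q(\phi,\hat w)^2\ge Q(\phi,\phi)\,Q(\hat w,\hat w)$.
Letting $\hat w$ tend to $\hat h$, we see that $Q$ is negative semidefinite on the $Q$-orthogonal complement of $\hat h$ in $E$.
By \eqref{eqn:Null}, $\hat u$ is a null vector in this complement.
It is therefore orthogonal to the whole complement as well as to $\hat h$, that is,
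\begin{equation}\label{eqn:AllPhi}
Q(\hat u,\phi)=0\quad\text{for all }\phi\in E.
\end{equation}

We apply this to $\phi=\hat\delta_m$ and evaluate by formula \eqref{eqn:Mixed} for $T'$.
Extend $u$ and $h$ to the new vertex by $\hat u$ and $\hat h$, and let $b'=D_h^{n-2}D_u[T']$.
For $w$ in the type cone of $T$, the edges $im$ and $mj$ expose the same face of $P(w)$ as $ij$.
Every other edge $mk$ runs through the interior of a triangle of $T$ and exposes a face of dimension $n-2$.
Polarizing the $(n-1)$-dimensional volumes of these faces gives
\[
b'(im)=b'(mj)=b(ij),\qquad b'(mk)=0\quad\text{for }k\ne i,j.
\]
By \eqref{eqn:VertexHeight}, the $0$-weight $D_{\delta_m}b'$ therefore equals $b(ij)/\sin\frac{\lambda_{ij}}2$ at $i$ and at $j$, equals $-2b(ij)\cot\frac{\lambda_{ij}}2$ at $m$, and vanishes elsewhere.
Since $p_i+p_j=2\cos\frac{\lambda_{ij}}2\,p_m$, equation \eqref{eqn:AllPhi} becomes
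\[
0=(n+1)!\,Q(\hat u,\hat\delta_m)=\frac{b(ij)}{\sin\frac{\lambda_{ij}}2}\,\big(G(p_i)+G(p_j)-G(p_i+p_j)\big).
\]
The last factor is positive, so $b(ij)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Closed}, spherical case]
Condition (2) implies (1) by Theorem \ref{thm:Main}.
Condition (1) implies (3) by \eqref{eqn:LapD} and Proposition \ref{prop:Kernel} with $G(x)=|x|$.
A linear function is the radial component of a translation, so (3) implies (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Weak}]
Write the vertices of $K$ as $p_i/h_i$ with $|p_i|=1$ and $h_i>0$.
Let $T$ be the central projection of $\partial K$ to $\Sph^n$.
It is regular with weights $h$, because $P(h)$ is the polar of $K$.

Each $x_i$ is a vertex of the convex hull of all the points $x_j$.
So there is a large ball that has $x_i$ on its boundary and contains this convex hull.
The intersection of these balls is a strictly convex body with all $x_i$ on its boundary and the origin in its interior.
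Its gauge function $G$ satisfies $x_i=p_i/G(p_i)$.

By Lemma \ref{lem:Flex}, the radial component $u$ of an infinitesimal isometric deformation satisfies $D_gD_u[T]=0$, where $g_i=G(p_i)$.
By Proposition \ref{prop:Kernel} it is linear, and so the deformation is trivial.
\end{proof}

\subsection{Twisted cross-polytopes}
For $n=2$ the following construction gives the well-known infinitesimally flexible Sch\"onhardt octahedron, see \cite{IS}.

\begin{proof}[Proof of Theorem \ref{thm:Example}]
Let first $n$ be even, and put $N=n+1$.
Let $e_1,\dots,e_N$ be the standard basis of $\R^N$, and let $z=N^{-1/2}\sum_ie_i$.
Choose an orthogonal complex structure $\Omega$ on $z^\perp$, and extend it to a skew-symmetric map by $\Omega z=0$.
The map $Rx=\Omega x+\langle z,x\rangle z$ is orthogonal.
As vertices take the unit vectors
\[
e_i\quad\text{and}\quad f_i=-Re_i,\qquad i=1,\dots,N,
\]
and as simplices all sets of vertices that contain no pair $\{e_i,f_i\}$.
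By the theorem of Samelson, Thrall and Wesler \cite{STW}, the cones over these simplices form a complete simplicial fan if all principal minors of $R$ are positive.

Let us show that this holds for a generic $\Omega$.
The symmetric part of $R$ is positive semidefinite, so the principal minors are non-negative.
Also $\det R\ne0$.
Let $I$ be a non-empty proper set of indices.
Put $W=\R^I\cap z^\perp$, and let $U$ be the orthogonal projection of $\R^I$ to $z^\perp$.
Then $W\subset U$ has codimension one.
If $x\in\R^I$ is in the kernel of the principal submatrix $R_I$, then $\langle z,x\rangle^2=\langle Rx,x\rangle=0$.
Hence $x\in W$, and $\Omega x=Rx$ is orthogonal to $U$.

One of the spaces $W$, $U$ has even dimension.
If $\Omega$ preserves that space, then $\Omega x\in U$, and so $x=0$.
Such an $\Omega$ exists in both components of the manifold of orthogonal complex structures, since one may change its sign on a complex line in that space or in its orthogonal complement.
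Thus each minor is a real analytic function of $\Omega$ that does not vanish identically on either component.
For a generic $\Omega$ all of them are positive.

Now put
\[
q(e_i)=4N\,\Omega e_i+\sqrt N\,z,\qquad q(f_i)=-\sqrt N\,z.
\]
On each of the two groups of vertices $q$ is the restriction of a Killing field.
For $i\ne j$ one has
\[
\langle z,e_i\rangle=-\langle z,f_j\rangle=\frac1{\sqrt N},\qquad
\langle\Omega e_i,f_j\rangle=-\langle\Omega e_i,\Omega e_j\rangle=\frac1N,
\]
and therefore
\[
\langle q(e_i)-q(f_j),e_i-f_j\rangle=-4+4=0.
\]
So $q$ is an infinitesimal isometric deformation.
Its radial component is the constant $1$, which is not linear because the origin lies in the convex hull of the vertices.

Let now $n\ge3$ be odd.
Place the example of dimension $n-1$ in an equator of $\Sph^n$, and take its suspension with the poles $\pm e$.
Extend $q$ by $q(\pm e)=\mp e$.
For a vertex $p$ on the equator,
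\[
\langle q(p)-q(\pm e),\,p\mp e\rangle=1-1=0.
\]
The radial component equals $-1$ at both poles, so again it is not linear.

In both cases the radial component is a conformal factor by Theorem \ref{thm:Main}.
\end{proof}

\section{Discrete hyperbolic Laplacians}\label{sec:Hyp}

\subsection{Infinitesimal conformal rigidity of closed manifolds}

\begin{proof}[Proof of Theorem \ref{thm:Closed}, hyperbolic case]
Clearly (3) implies (2).
Theorem \ref{thm:Main}, applied to the universal cover, shows that (2) implies (1).
If (1) holds, then \eqref{eqn:Energy} gives
\[
\sum_{ijk}\vol_{ijk}(h)\int_{ijk}\big(|\nabla\hat u|^2+2\hat u^2\big)=0.
\]
All coefficients $\vol_{ijk}(h)$ are positive, so $u=0$.
\end{proof}

\begin{remark}
The proof only uses that the numbers $\vol_{ijk}(h)$ are non-negative and that every vertex lies in a triangle where this number is positive.
For $n=2$ this holds for every geodesic triangulation, in agreement with the convexity of the functional in \cite{BPS}.
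\end{remark}

\subsection{Finite conformal equivalence}
Let $K\subset\R^n$ be a convex polytope with vertices $x_j$.
Its Wachspress coordinates are continuous functions $\omega_j\colon K\to[0,1]$ with $\sum_j\omega_j(x)=1$ and $\sum_j\omega_j(x)x_j=x$.
Winter \cite[Section 3]{Wi} deduced the following inequality from the spectral properties of the matrix of \cite{Iz}.
Suppose that points $y_j$ satisfy $|y_j-y_k|\le|x_j-x_k|$ for all edges $jk$ of $K$, and put $y(x)=\sum_j\omega_j(x)y_j$.
Then for every interior point $x$ of $K$
\begin{equation}\label{eqn:Winter}
\sum_j\omega_j(x)\,|y_j-y(x)|^2\le\sum_j\omega_j(x)\,|x_j-x|^2.
\end{equation}
The next lemma is his argument for pairs of convex polytopes, with the observation that the second one need only be star-shaped.

\begin{lemma}\label{lem:Winter}
In this situation assume that $K$ is simplicial, and that the cones spanned by the points $y_j$ according to the faces of $K$ form a complete simplicial fan in $\R^n$.
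Then $|y_j|\le|x_j|$ for at least one $j$.
\end{lemma}

\begin{proof}
On each boundary simplex the $\omega_j$ are the barycentric coordinates.
So $y$ maps $\partial K$ to $\R^n\setminus\{0\}$ with degree $\pm1$, and $y(x)=0$ for some interior point $x$.
For this $x$, inequality \eqref{eqn:Winter} reads
\[
\sum_j\omega_j(x)\,|y_j|^2\le\sum_j\omega_j(x)\,|x_j|^2-|x|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Finite}]
We first show that $u\le0$.
Suppose that $u$ has a positive maximum at a vertex $i$.
Since $T$ is strictly Delaunay, the facet of $P(\one)$ dual to $i$ is a simple convex polytope in the tangent space at $p_i$.
Its normals are $\nu_{i,j}$ and its support numbers are $\tanh\frac{\lambda_{ij}}2$.
Its polar $K$ is a simplicial polytope whose boundary complex is the link of $i$, with vertices
\[
x_j=\coth\frac{\lambda_{ij}}2\;\nu_{i,j}.
\]
By the hyperbolic law of cosines, for every triangle $ijk$,
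\[
|x_j-x_k|=\frac{\sinh\frac{\lambda_{jk}}2}{\sinh\frac{\lambda_{ij}}2\,\sinh\frac{\lambda_{ik}}2}.
\]
Define $x_j'$ by the same formula from $T'$, and put $y_j=e^{u_i}x_j'$.
These points span a complete fan, namely the tangent fan of $T'$ at $i$.
The relation between $\lambda$ and $\lambda'$ gives $|y_j-y_k|=|x_j-x_k|$ for all edges of $K$.
It also gives, for all $j$,
\[
|y_j|^2=e^{2u_i}+\frac{e^{u_i-u_j}}{\sinh^2\frac{\lambda_{ij}}2}>1+\frac1{\sinh^2\frac{\lambda_{ij}}2}=|x_j|^2.
\]
This contradicts Lemma \ref{lem:Winter}.
Hence $u\le0$, and $\lambda'_{ij}\le\lambda_{ij}$ for all edges.

By Mostow's rigidity theorem, the simplicial homeomorphism between the two manifolds is homotopic to an isometry.
So we may assume that the lifted vertices $p_i$ and $p_i'$ are equivariant with respect to the same group of isometries of $\mathbb H^n$.
Let $p_i(s)$, $0\le s\le1$, be the constant speed geodesic from $p_i$ to $p_i'$, and let $\lambda_{ij}(s)$ be the distance between $p_i(s)$ and $p_j(s)$.
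Take the edge weights $c_{ij}=\vol_{ij}(\one)/\sinh\lambda_{ij}>0$ of the Laplacian $\triangle_\one$ of $T$, and put
\[
\mathcal E(s)=\sum_{ij}c_{ij}\cosh\lambda_{ij}(s),
\]
with one term for each edge of $T$.
The function $\mathcal E$ is convex, because the distance between two geodesics in $\mathbb H^n$ is convex.
By \eqref{eqn:Balanced},
\[
\mathcal E'(0)=-\sum_i\Big\langle\dot p_i(0),\ \sum_j\vol_{ij}(\one)\,\nu_{i,j}\Big\rangle=0.
\]
Therefore $\mathcal E(1)\ge\mathcal E(0)$.
Since $\lambda'_{ij}\le\lambda_{ij}$ and $c_{ij}>0$, all edge lengths agree.
Thus $u_i+u_j=0$ for every edge, and together with $u\le0$ this gives $u=0$.
\end{proof}

\end{document}
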